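\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\tl}{\triangleleft}

\begin{document}
\title[A direct proof of Radford's $S^4$ formula]
{A direct proof of Radford's $S^4$ formula for co-Frobenius Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Radford's formula for the fourth power of the antipode of a
co-Frobenius Hopf algebra from the two equations which define the integral
and the distinguished grouplike element. The uniqueness of integrals, the
bijectivity of the antipode and the existence of the Nakayama automorphism
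are obtained along the way instead of being assumed.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Radford's $S^4$ formula expresses the fourth power of the antipode of a Hopf
algebra $H$ through two distinguished grouplike elements, $g\in H$ and
$\alpha\in H^*$:
\begin{equation}\label{rsf}
S^4(h)=g(\alpha\rh h\lh\alpha^{-1})g^{-1},\qquad h\in H.
\end{equation}
In finite dimension it is due to Larson \cite{larson} in the unimodular case
and to Radford \cite{rad76} in general. Beattie, Bulacu and Torrecillas
\cite[Theorem 2.8]{bbt} proved it for all co-Frobenius Hopf algebras, by
computing the Nakayama automorphisms of $H$ and $H^{\rm cop}$ and relating
them through a formula for the composite of an integral with $S$. Delvaux,
Van Daele and Wang \cite{dvw}, working with multiplier Hopf algebras, compare
the modular automorphisms of a left and a right integral by means of their
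coproduct formulas. Both proofs start from the bijectivity of $S$, the
uniqueness of integrals and the existence of these automorphisms.

There are also categorical forms of \eqref{rsf}; see \cite{eno,ss}. Recently
Wu and Zhu \cite{wz} proved it for AS-Gorenstein and AS-co-Gorenstein Hopf
algebras under a rationality condition; the second class contains the
co-Frobenius Hopf algebras. They use resolutions to put a Yetter--Drinfeld
structure, twisted by $S^4$, on an Ext group which is one dimensional by
hypothesis. The formula then follows from the compatibility condition.

In this note we give a proof for co-Frobenius Hopf algebras which needs none
of this preparation. Let $H$ act on itself by $x\tl h=S(h_1)xS^4(h_2)$. A left
integral is an eigenvector for the transposed action, and the eigenvalue is
$\alpha$. The equation defining $g$, evaluated at $x\tl h$, then gives
\eqref{rsf} in two lines.

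Two ideas here come from earlier work. The eigenvector property is the first
step in the proof of \cite[Lemma 2.5]{bbt}, with $h$ replaced by $S^2(h)$.
The deduction of \eqref{rsf} from the compatibility of an action with a
coaction, and of the bijectivity of $S$ from \eqref{rsf}, is the mechanism of
\cite{wz}. The simplification is that, for this explicit action, both steps
follow directly from the defining equations. No inverse antipode, Nakayama
automorphism, second Hopf algebra or resolution enters the derivation of the
formula. All references below are for attribution only; every result used is
proved here from the Hopf algebra axioms.

\subsection{Preliminaries: Integrals and distinguished grouplikes}
Let $H$ be a Hopf algebra over a field $k$, and write $\Delta(h)=h_1\ot h_2$.
The antipode reverses products and coproducts; it is not assumed to be
bijective. For $f\in H^*$ put $f\rh h=h_1f(h_2)$ and $h\lh f=f(h_1)h_2$. An
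algebra map $\alpha:H\to k$ has as convolution inverse the algebra map
$\alpha^{-1}=\alpha\circ S$. Hence $\alpha\circ S^2=\alpha$, and
$h\mapsto\alpha\rh h$ and $h\mapsto h\lh\alpha$ are algebra automorphisms
of $H$.

A left integral is a functional $\mu\in H^*$ such that
\begin{equation}\label{int}
x_1\mu(x_2)=\mu(x)1,\qquad x\in H,
\end{equation}
and $H$ is co-Frobenius if it has a nonzero left integral. From now on we fix
a nonzero left integral $\lambda$ and an element $t\in H$ with
$\lambda(t)=1$. As in \cite{bbt}, the distinguished grouplike of $H$ is the
grouplike element $g$ satisfying
\begin{equation}\label{g}
\lambda(x_1)x_2=\lambda(x)g^{-1},\qquad x\in H.
\end{equation}
The generalized Nakayama automorphism is the algebra automorphism $\chi$
satisfying
\begin{equation}\label{chi}
\lambda(xh)=\lambda(\chi(h)x),\qquad x,h\in H,
\end{equation}
and the distinguished grouplike of $H^*$ is $\va\circ\chi$. We construct $g$
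in Lemma \ref{background} and $\chi$ in Theorem \ref{main}.

Our only tool is the following familiar form of invariance. For every left
integral $\mu$ and all $a,b,x\in H$,
\begin{equation}\label{inv}
x_1\,\mu(ax_2S(b))=S(a_1)\,\mu(a_2xS(b_1))\,b_2.
\end{equation}
Indeed, by \eqref{int} applied to $a_2xS(b_1)$, the right side equals
\[
S(a_1)a_2\,x_1\,S(b_2)b_3\;\mu(a_3x_2S(b_1)),
\]
which collapses to the left side.

\subsection{A construction of $g$ using the integral}
The next lemma is standard, and a reader who accepts it may go on to Section
\ref{formula}. Part (ii) is due to Sweedler \cite{sw}. For (i) and (iii) we
adapt arguments of Van Daele \cite{vd98}, \cite[Section 1]{vd23}, who assumes
that $S$ is bijective; see \cite{raianu,ir} for other ways of dealing with
that assumption.

\begin{lemma}\label{background}
Let $H$ be co-Frobenius, with $\lambda$ as above.
\begin{itemize}
\item[(i)] If $\lambda(Hy)=0$, then $y=0$.
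\item[(ii)] The antipode is injective.
\item[(iii)] There is a grouplike element $g$ satisfying \eqref{g}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The left ideal $N=\{y\mid\lambda(Hy)=0\}$ does not contain $1$. For
$y\in N$, equation \eqref{inv} with $b=1$ gives $y_1\lambda(ay_2)=0$ for all
$a$, that is, $\Delta(y)\in H\ot N$. Thus $\va(y)1=S(y_1)y_2\in N$, and so
$\va(N)=0$. Then $y=y_1\va(y_2)=0$ for all $y\in N$.

(ii) If $S(b)=0$, then \eqref{inv} with $a=1$ gives $\lambda(xS(b_1))b_2=0$
for all $x$. By (i), $S(b_1)\ot b_2=0$, and applying $\va\ot{\rm id}$ gives
$b=0$.

(iii) Equation \eqref{int} at $S(a)$ reads
$\lambda(S(a_1))S(a_2)=\lambda(S(a))1$, so
$\lambda(S(a_1))a_2=\lambda(S(a))1$ by (ii). Applying $\lambda$ to
\eqref{inv} with $b=1$, we get
\[
\lambda\bigl(a(x\lh\lambda)\bigr)=\lambda(S(a_1))\lambda(a_2x)
=\lambda(S(a))\lambda(x).
\]
So for $u=t\lh\lambda$ we have $x\lh\lambda-\lambda(x)u\in N=0$. Finally
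$\va(u)=1$ and $\Delta(u)=(t_1\lh\lambda)\ot t_2=u\ot\lambda(t_1)t_2=u\ot u$.
Take $g=u^{-1}$.
\end{proof}

\section{The $S^4$ formula for co-Frobenius Hopf algebras}\label{formula}

We keep $\lambda$, $t$ and $g$ as above.

\begin{definition}\label{action}
For $x,h\in H$, let
\[
x\tl h=S(h_1)\,x\,S^4(h_2)\qquad\text{and}\qquad\alpha(h)=\lambda(t\tl h).
\]
\end{definition}

Since $S$ reverses products and $S^4$ preserves them, $\tl$ is a right action
of $H$ on itself. Part (i) of the next lemma is Sullivan's uniqueness theorem
\cite{sul}. Once $g$ is available, the usual argument for Haar measures
(compare \cite{vd98}) proves it in one step.

\begin{lemma}\label{eigen}
\begin{itemize}
\item[(i)] Every left integral is a scalar multiple of $\lambda$.
\item[(ii)] We have $\lambda(x\tl h)=\alpha(h)\lambda(x)$ for all $x,h\in H$,
and $\alpha$ is an algebra map.
\end{itemize}
\end{lemma}

\begin{proof}
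(i) For a left integral $\mu$, equation \eqref{inv} gives
$x_1\mu(x_2S(t))=\mu(xS(t_1))t_2$. Apply $\lambda$, using \eqref{g} on the
left and \eqref{int} on the right. The result is
$\lambda(x)\mu(g^{-1}S(t))=\mu(x)$.

(ii) By \eqref{inv} with $a\ot b=S(h_1)\ot S^3(h_2)$,
\[
x_1\lambda(x_2\tl h)
=S^2(h_2)S^3(h_3)\,\lambda\bigl(S(h_1)xS^4(h_4)\bigr)
=\lambda(x\tl h)1.
\]
Thus $x\mapsto\lambda(x\tl h)$ is a left integral. By (i) it is a multiple of
$\lambda$, and evaluation at $t$ shows that the scalar is $\alpha(h)$. Also
$\alpha(1)=1$ and
$\alpha(hl)=\lambda((t\tl h)\tl l)=\alpha(h)\alpha(l)$.
\end{proof}

Part (i) of the theorem is the formula. Part (ii) shows that our $\alpha$ is
the one used in \cite{bbt}, so the two parts together give
\cite[Theorem 2.8]{bbt} in full. They also recover the bijectivity of the
antipode \cite{rad77} and the expression for $\chi$ in \cite[Lemma 2.5]{bbt}.

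\begin{theorem}\label{main}
Let $H$ be a co-Frobenius Hopf algebra, $g$ its distinguished grouplike
element, and $\alpha$ as in Definition \ref{action}.
\begin{itemize}
\item[(i)] For all $h\in H$,
\[
S^4(h)=g(\alpha\rh h\lh\alpha^{-1})g^{-1}.
\]
\item[(ii)] The antipode is bijective, and the algebra automorphism
$\chi(h)=S^{-2}(\alpha\rh h)$ is the unique map satisfying \eqref{chi}. In
particular, $\alpha=\va\circ\chi$ is the distinguished grouplike of $H^*$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply $\lambda\ot{\rm id}$ to
\[
\Delta(t\tl h)=(t_1\tl h_2)\ot S(h_1)t_2S^4(h_3).
\]
By \eqref{g} and Lemma \ref{eigen}(ii), we obtain
\[
\alpha(h)g^{-1}=S(h_1)\,g^{-1}\,\alpha(h_2)S^4(h_3).
\]
Therefore
\[
h_1\alpha(h_2)g^{-1}=h_1S(h_2)\,g^{-1}\,\alpha(h_3)S^4(h_4)
=g^{-1}S^4(h\lh\alpha),
\]
and it remains to replace $h$ by $h\lh\alpha^{-1}$.

(ii) By (i), $S^4$ is a composite of bijections, so $S$ is bijective and
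$\chi$ is an algebra automorphism. Since $S(h_2)S^2(h_1)=\va(h)1$ and
$\alpha\circ S^4=\alpha$, Lemma \ref{eigen}(ii) gives
\[
\lambda(xS^4(h))=\lambda\bigl((S^2(h_1)x)\tl h_2\bigr)
=\alpha(h_2)\lambda(S^2(h_1)x)=\lambda\bigl(\chi(S^4(h))x\bigr).
\]
This proves \eqref{chi}. If $\chi'$ also satisfies \eqref{chi}, write
$\chi'(h)=\chi(l)$. Then $\lambda(xh)=\lambda(xl)$ for all $x$, so $l=h$ by
Lemma \ref{background}(i). Hence $\chi'=\chi$. Finally,
$\va(\chi(h))=\va(\alpha\rh h)=\alpha(h)$.
\end{proof}

\begin{remark}
The proofs of Lemma \ref{eigen} and Theorem \ref{main}(i) use only
\eqref{int}, \eqref{g} and $\lambda(t)=1$. They are therefore valid, word for
word, for any Hopf algebra over a commutative ring in which such $\lambda$,
$t$ and $g$ are given. No flatness or finiteness condition is needed.
\end{remark}

\begin{remark}
Let $H$ be finite dimensional and let $T\ne0$ be a left integral in $H$, so
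that $hT=\va(h)T$ for all $h$. Classically, the distinguished grouplike of
$H^*$ is the algebra map $\beta$ with $Th=\beta(h)T$. Here
$T\tl h=TS^4(h)=\beta(h)T$, and $\lambda(T)\ne0$ by Lemma
\ref{background}(i). So Lemma \ref{eigen}(ii) gives $\alpha=\beta$, and
Theorem \ref{main} specializes to Radford's original formula.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bbt} M. Beattie, D. Bulacu and B. Torrecillas, Radford's $S^4$
formula for co-Frobenius Hopf algebras, J. Algebra 307 (2007), 330--342;
arXiv:math/0511535.

\bibitem{dvw} L. Delvaux, A. Van Daele and S. Wang, A note on Radford's $S^4$
formula, arXiv:math/0608096.

\bibitem{eno} P. Etingof, D. Nikshych and V. Ostrik, An analogue of Radford's
$S^4$ formula for finite tensor categories, Int. Math. Res. Not. 2004,
no.~54, 2915--2933.

\bibitem{ir} M. C. Iovanov and \c{S}. Raianu, The bijectivity of the antipode
revisited, Comm. Algebra 39 (2011), 4662--4668.

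\bibitem{larson} R. G. Larson, Characters of Hopf algebras, J. Algebra 17
(1971), 352--368.

\bibitem{rad76} D. E. Radford, The order of the antipode of a finite
dimensional Hopf algebra is finite, Amer. J. Math. 98 (1976), 333--355.

\bibitem{rad77} D. E. Radford, Finiteness conditions for a Hopf algebra with
a nonzero integral, J. Algebra 46 (1977), 189--195.

\bibitem{raianu} \c{S}. Raianu, An easy proof for the uniqueness of
integrals, in: Hopf algebras and quantum groups (Brussels, 1998), Dekker,
New York, 2000.

\bibitem{ss} T. Shibata and K. Shimizu, Nakayama functors for coalgebras and
their applications to Frobenius tensor categories, arXiv:2110.08739.

\bibitem{sul} J. B. Sullivan, The uniqueness of integrals for Hopf algebras
and some existence theorems of integrals for commutative Hopf algebras,
J. Algebra 19 (1971), 426--440.

\bibitem{sw} M. E. Sweedler, Integrals for Hopf algebras, Ann. of Math. 89
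(1969), 323--335.

\bibitem{vd98} A. Van Daele, An algebraic framework for group duality, Adv.
Math. 140 (1998), 323--366.

\bibitem{vd23} A. Van Daele, Algebraic quantum groups and duality I,
arXiv:2304.13448.

\bibitem{wz} Q. Wu and R. Zhu, The fourth-power formula for the antipode in
AS-Gorenstein Hopf algebras, arXiv:2611.30340.

\end{thebibliography}
\end{document}
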